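# Extrinsic symmetric spaces without a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kath described full non-degenerate extrinsic symmetric submanifolds of inner product spaces by Lie algebras with an involution and a derivation. We remove both the inner product and the non-degeneracy hypothesis. We give an algebraic correspondence for all full extrinsic symmetric spaces in affine space, and show that Kath's Lie algebra exists exactly when one curvature identity holds. Whether or not it holds, the image of the space is closed and algebraic, and it fibres over a semisimple extrinsic symmetric space. As an application, every extrinsic symplectic symmetric space is a polynomial graph with nilpotent transvection group, and the nilpotency class can be arbitrarily large.

## 1. Introduction

### Previous results

Ferus [F] classified extrinsic symmetric spaces in Euclidean space by extending the Lie algebra $\mathfrak k$ of the transvection group to a Lie algebra $\mathfrak g=\mathfrak k\oplus V$; see also [EH]. Naitoh [N] classified the pseudo-Euclidean ones with $\mathfrak g$ semisimple. We call these *semisimple*, and allow a point. Kim and Eschenburg [KE] constructed $\mathfrak g$ for all full extrinsic symmetric spaces in pseudo-Euclidean space.

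The most general correspondence so far is Kath's [K1, §4 and Theorem 5.1]: full **non-degenerate** extrinsic symmetric submanifolds of possibly degenerate inner product spaces correspond to full weak extrinsic symmetric triples. She later described these triples cohomologically, classified the Lorentzian spaces [K2], and characterised semisimplicity by the mean curvature [K3].

Less is known without a metric. In affine space there are special classifications, such as [SV]. Extrinsic symmetric spaces in symplectic vector spaces were introduced in [CGRS]. Krantz and Schwachhöfer [KS] left open whether immersed ones must be embedded. Schwachhöfer [S] proved that their transvection groups are solvable. He noted that all known examples were 3-step nilpotent and that no Ferus–Kath description was available.

### Definitions

Vector spaces are real and finite-dimensional. A symmetric space is a connected affine symmetric space $M$, with symmetries $\sigma_p$.

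An **extrinsic symmetric space** in an affine space $V$ is an immersion $f:M\to V$ of a symmetric space with the following property. For every $p\in M$ there is an affine involution $s_p$ of $V$ such that $s_p\circ f=f\circ\sigma_p$ and the $(-1)$-eigenspace of $ds_p$ is $df(T_pM)$.

This includes Kath's spaces and those of [CGRS, KS]. We call $f$ *full* if $f(M)$ affinely spans $V$. This can always be arranged by shrinking $V$, and it makes $s_p$ unique. Equivalence means equivalence under isomorphisms of $M$ and affine isomorphisms of $V$.

Let $f$ be full, fix $o\in M$ and take $f(o)$ as origin. Write $V=T\oplus N$ for the $(-1)$- and $(+1)$-eigenspaces of $s=s_o$. The products $s_ps_q$ generate a connected Lie group $K$ with Lie algebra $\mathfrak k=\mathfrak k_+\oplus\mathfrak k_-$. Let $X_u\in\mathfrak k_-$ be the infinitesimal transvection in the direction $u\in T$.

On the algebraic side, for a symmetric bilinear map $S:T\times T\to\operatorname{End}T$ put
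$$R(x,y)z=S(y,z)x-S(x,z)y,\qquad a^3=S(a,a)a. \tag{1}$$
Call $(T,S)$ an **almost Jordan triple system** if
$$[R(x,y),S(a,b)]=S(R(x,y)a,b)+S(a,R(x,y)b),\tag{2}$$
$$[R(x,y),S(a,b)]=S(x,S(a,b)y)-S(y,S(a,b)x).\tag{3}$$
The name is borrowed from almost Jordan rings [HP]. Let $Z_{\min}\subset\operatorname{Sym}^2T$ be the span of the elements
$$x\cdot S(a,b)y-y\cdot S(a,b)x-R(x,y)a\cdot b-a\cdot R(x,y)b .$$
By (2) and (3), $Z_{\min}$ lies in the kernel of $S:\operatorname{Sym}^2T\to\operatorname{End}T$.

### New results

**Theorem A.** *Equivalence classes of full, simply connected extrinsic symmetric spaces in affine spaces correspond bijectively to isomorphism classes of triples $(T,S,Z)$. Here $(T,S)$ is an almost Jordan triple system and $Z$ is any subspace with $Z_{\min}\subset Z\subset\ker S$. The ambient space is $T\oplus(\operatorname{Sym}^2T/Z)$, and $-R$ is the curvature tensor.*

For general $M$ we use the triple of the universal cover.

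**Theorem B.**

1. *For a full extrinsic symmetric space the following conditions are equivalent. We then say that it is of **Jordan type**.*
   - *(i) $R(a,a^3)=0$ for all $a\in T$.*
   - *(ii) $\{xyz\}=S(x,y)z+R(x,y)z$ is a Jordan triple product.*
   - *(iii) The bracket of $\mathfrak k$ and its linear action on $V$ extend to a Lie bracket on $\mathfrak g=\mathfrak k\oplus V$, with $[V,V]\subset\mathfrak k$, such that the map $D$ given by $Du=X_u$, $DX_u=-u$ for $u\in T$ and $D(\mathfrak k_+\oplus N)=0$ is a derivation.*

   *The bracket in (iii) is unique.*

2. *Full injective extrinsic symmetric spaces of Jordan type correspond bijectively, up to equivalence and isomorphism, to triples $(\mathfrak g,\theta,D)$ consisting of a Lie algebra, an involutive automorphism and a derivation such that*
$$D\theta=-\theta D,\qquad D^3=-D,\qquad \ker D=[\operatorname{im}D,\operatorname{im}D],$$
*and no nonzero $\theta$-fixed element of $\ker D$ is central.*

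3. *Suppose all $s_p$ preserve a symmetric bilinear form on $V$. If the space is of Jordan type, this form extends uniquely to an invariant symmetric form on $\mathfrak g$ for which $\theta$ is isometric and $D$ is skew. If the form is non-degenerate on $T$, the space is automatically of Jordan type and the extension is non-degenerate on $\mathfrak k\oplus T$.*

Kath's correspondence is part 2 in the special case described by the last sentence of part 3. Section 5 shows that (i) can fail for a semidefinite metric with one-dimensional radical on $T$. It can also fail in the symplectic case.

**Theorem C.** *Let $f:M\to V$ be any full extrinsic symmetric space. Put $\beta(u,v)=\operatorname{tr}S(u,v)$, and let $I\subset T$ be the radical of $\beta$.*

1. *The image $f(M)$ is a closed embedded submanifold, and $M\to f(M)$ is a covering. Moreover, $f(M)$ is a connected component of the real locus of a smooth closed algebraic subvariety of $V_{\mathbb C}$.*
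2. *A linear surjection $\pi:V\to V_0$ makes $f(M)$ a $K$-homogeneous fibre bundle over a semisimple extrinsic symmetric space $M_0\subset V_0$ of dimension $\operatorname{rank}\beta$. The fibre has finitely many components. Each is a $K$-translate of the graph of a polynomial map $I\to N$.*
3. *In the Jordan case, this bundle is isomorphic to a homogeneous vector bundle with fibre $I$. Its zero section is the intersection of $f(M)$ with a linear complement of $\ker\pi$.*
4. *The group $K$ is unipotent if and only if $\beta=0$. In that case $f$ is an embedding onto the graph of a polynomial map $T\to N$.*

To my knowledge, Theorem C is new also in Kath's setting, where it gives the following.

**Corollary D.** *Let $M$ be a non-degenerate extrinsic symmetric submanifold of an inner product space, full or not. Let $A_h$ be the shape operator of its mean curvature vector. Then $M$ is a connected component of a real algebraic set. It is a vector bundle over a semisimple extrinsic symmetric space of dimension $\operatorname{rank}A_h$. If $A_h=0$, it is a polynomial graph over its tangent space.*

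**Corollary E.** *Let $f:M\to(V,\Omega)$ be an extrinsic symplectic immersion in the sense of [KS]: the forms $\Omega$ and $f^*\Omega$ are symplectic and the $s_p$ preserve $\Omega$. Then $f$ is a closed embedding onto a polynomial graph. The space $M$ is Ricci-flat and diffeomorphic to $\mathbb R^{\dim M}$, and its transvection group is nilpotent. There are examples of arbitrarily large nilpotency class.*

The product in (ii) is due to Ferus, and the use of $D$ and its affine action is due to Kath. In the metric case, the relation between $\beta$ and the Killing form appears in [KE, K3].

## 2. Proof of Theorem A

Put $\hat V=\mathbb Re\oplus V$ and identify a point $x$ with $e+x$. Affine maps and affine vector fields become linear operators on $\hat V$. We write $g\cdot x$ for the affine action and use juxtaposition for the linear action on $\hat V$. The involution $s$ is $-1$ on $T$ and $+1$ on $\mathbb Re\oplus N$. An operator is *even* or *odd* if it commutes or anticommutes with $s$.

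Start with any splitting $V=T\oplus N$, a symmetric bilinear map $\alpha:T\times T\to N$, and a linear map $B:N\to\operatorname{End}T$. Put $S(u,v)=B_{\alpha(u,v)}$ and define odd operators by
$$X_ue=u,\qquad X_uv=\alpha(u,v),\qquad X_u\eta=B_\eta u\qquad(u,v\in T,\ \eta\in N).\tag{4}$$
The commutator $H=[X_x,X_y]$ satisfies
$$He=0,\qquad H|_T=R(x,y),\qquad H\eta=\alpha(x,B_\eta y)-\alpha(y,B_\eta x).\tag{5}$$
The odd operator $E(x,y,a)=[H,X_a]-X_{R(x,y)a}$ kills $e$, and
$$\begin{aligned}E(x,y,a)b&=H\alpha(a,b)-\alpha(Ha,b)-\alpha(a,Hb),\\ E(x,y,a)\eta&=\big([R(x,y),B_\eta]-B_{H\eta}\big)a.\end{aligned}\tag{6}$$

**Lemma 1.** *Suppose the values of $\alpha$ span $N$, and let $Z=\ker\alpha\subset\operatorname{Sym}^2T$. Then $E=0$ if and only if $(T,S,Z)$ is a triple as in Theorem A.*

*Proof.* Always $Z\subset\ker S$. By (5), the first line of (6) vanishes if and only if $Z_{\min}\subset Z$, and the second vanishes if and only if (3) holds. Finally, (3) and $Z_{\min}\subset\ker S$ imply (2). ∎

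**From triples to spaces.** Given $(T,S,Z)$, put $N=\operatorname{Sym}^2T/Z$, let $\alpha$ be the quotient map, and let $B$ be induced by $S$. Then $E=0$.

Whenever $E=0$, the spaces $\mathfrak k_-=\{X_u\}$ and $\mathfrak k_+=[\mathfrak k_-,\mathfrak k_-]$ form a graded Lie algebra $\mathfrak k$. Let $\tilde K$ be its simply connected group and $\tilde K_+$ the identity component of the fixed group of the grading involution. Then $M=\tilde K/\tilde K_+$ is a simply connected symmetric space. The map $f(g\tilde K_+)=g\cdot0$ is an extrinsic symmetric space with reflections $gsg^{-1}$.

The span of $f(M)$ is the smallest subspace of $V$ that contains $T$ and is stable under all $X_u$. This is $T\oplus\operatorname{span}\alpha$. Thus $f$ is full exactly when $\alpha$ spans $N$.

**From spaces to triples.** Let $f$ be full. Recall from [L] that the transvection group of $M$ is a connected Lie group acting transitively. The odd part of its Lie algebra is identified with $T_oM$. The even part is the isotropy algebra and is spanned by brackets of odd elements.

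By fullness, each element $g$ of this group determines a unique affine map $\rho(g)$ with $\rho(g)\circ f=f\circ g$. The homomorphism $\rho$ is smooth, since $\rho(g)$ is determined by the images of finitely many points of $f(M)$. Its image is $K$, and $d\rho$ is injective because $f$ is an immersion.

Hence for each $u\in T$ there is a unique odd $X_u\in\mathfrak k$ with $X_ue=u$. It has the form (4), and $\alpha$ is symmetric because $[X_u,X_v]e=0$. The operator $E(x,y,a)$ lies in $\mathfrak k_-$ and kills $e$, so it is zero. By fullness $\alpha$ spans $N$, and Lemma 1 gives a triple.

If $M$ is simply connected, then $M=\tilde K/\tilde K_+$ and $f$ is the orbit map. The two constructions are therefore mutually inverse. They respect isomorphisms, and the base point does not matter by homogeneity. The curvature statement is the usual formula for symmetric spaces. ∎

As in [K1, §2], $\alpha$ is the second fundamental form and $-B$ is the shape operator. For $h\in\mathfrak k_+$, the equation $E=0$ gives
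$$[h,X_u]=X_{hu},\qquad h\alpha(u,v)=\alpha(hu,v)+\alpha(u,hv),\qquad [h|_T,B_\eta]=B_{h\eta}.\tag{7}$$
So in the full case $\mathfrak k_+$ acts faithfully on $T$, and we identify $[X_x,X_y]$ with $R(x,y)$.

## 3. Proof of Theorem B

### The Jordan identity

Put $L(x,y)=S(x,y)+R(x,y)$. The product $\{xyz\}=L(x,y)z$ is symmetric in $x,z$. By definition, it is Jordan if
$$J(a,b,x,y)=[L(a,b),L(x,y)]-L(L(a,b)x,y)+L(x,L(b,a)y)$$
vanishes. Written out,
$$J(a,b,x,y)z=\{ab\{xyz\}\}-\{xy\{abz\}\}-\{zy\{abx\}\}+\{x\{bay\}z\}.\tag{8}$$
By (2), $R(a,b)$ is a derivation of the product and contributes nothing to $J$. Using (3) in the remaining terms gives
$$J(a,b,x,y)=[S(a,b),S(x,y)]-R(S(a,b)x,y)+R(x,S(a,b)y).\tag{9}$$
By (8) and (9), $J(a,b,x,y)z$ is symmetric in $a,b$ and totally symmetric in $x,y,z$. Also $J(a,a,a,a)=2R(a,a^3)$, so (ii) implies (i).

For the converse, take five vectors $v_1,\dots,v_5$. Let $J_{ij}$ be the value of (8) with $v_i,v_j$ in the first two slots and the other vectors in the last three. By (8),
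$$J(a,b,x,y)z-J(a,y,x,b)z=\sum_{\text{cyclic in }a,x,z}\big(\{ab\{xyz\}\}-\{ay\{xbz\}\}\big).$$
The right side is symmetric in $a,x$. Hence $J_{ij}+J_{kl}=J_{il}+J_{kj}$ for distinct $i,j,k,l$. In other words, the three pairings of four indices give the same sum.

If (i) holds, polarising $J(a,a,a,a)=0$ shows that these three sums add up to zero. So $J_{ij}=-J_{kl}$ for disjoint pairs, and
$$J_{12}=-J_{34}=J_{15}=-J_{23}=J_{45}=-J_{12}.$$
Thus $J=0$, and (i) is equivalent to (ii).

**Lemma 2.** *Suppose $T$ has a non-degenerate symmetric form for which all $S(a,b)$ are self-adjoint and all $R(a,b)$ are skew. Then $J=0$.*

*Proof.* By (9), $\langle J(a,b,x,y)z,w\rangle$ is skew in $z,w$. It is also symmetric in $y,z$, so it vanishes. ∎

### The Lie algebra

Assume (iii). Applying $D$ to $[X_u,v]$ and $[X_u,\eta]$ gives the first two formulas in
$$[u,v]=R(u,v),\qquad[\eta,u]=X_{B_\eta u},\qquad[\eta,\zeta]=-[B_\eta,B_\zeta]\qquad(u,v\in T,\ \eta,\zeta\in N).\tag{10}$$
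For the third, note that $[\eta,\zeta]\in\mathfrak k\cap\ker D=\mathfrak k_+$, and compute its action on $T$ by the Jacobi identity. This proves uniqueness. The Jacobi identity for $(\eta,X_x,y)$ now reads
$$[B_\eta,S(x,y)]=R(B_\eta x,y)-R(x,B_\eta y).\tag{11}$$
By (9), this is the equation $J=0$. So (iii) implies (ii).

Conversely, assume (11). Then $[B_\eta,B_\zeta]\in\mathfrak k_+$, so (10) defines a skew bracket on $\mathfrak g$. Put $\mathfrak h=\mathfrak k_+\oplus N$, and identify $\mathfrak m=T\oplus\mathfrak k_-$ with $T_{\mathbb C}$ by $X_u=iu$.

The element $h+\eta\in\mathfrak h$ acts on $\mathfrak m$ as the complex linear map $h+iB_\eta$. Also $[iz,w]+[z,iw]=0$ for $z,w\in\mathfrak m$. Since $[\mathfrak m,\mathfrak m]=\mathfrak h$ and $[\mathfrak h,\mathfrak h]\subset\mathfrak h$, it follows that $D$ is a derivation. We check the Jacobi identity by cases.

- If one entry lies in $\mathfrak k_+$, it follows from the equivariance (7).
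- For $z,w,t\in\mathfrak m$, extend the triple product complex trilinearly. Then $[[z,w],t]=\frac12(\{z\bar wt\}-\{w\bar zt\})$. The cyclic sum vanishes by symmetry in the outer variables.
- For $(\eta,u,v)$ and $(\eta,X_u,X_v)$, it is the last formula of (5). For $(\eta,X_u,v)$, it is (11).
- For $(\eta,\zeta,z)$ with $z\in\mathfrak m$, it is $[iB_\eta,iB_\zeta]=-[B_\eta,B_\zeta]$.

Thus $\operatorname{ad}z$ is a derivation for every $z\in\mathfrak m$. So is $\operatorname{ad}[z,w]=[\operatorname{ad}z,\operatorname{ad}w]$. Since $\mathfrak h=[\mathfrak m,\mathfrak m]$, the Jacobi identity holds everywhere. This proves part 1.

### Part 2

Let $\theta$ be $+1$ on $\mathfrak k$ and $-1$ on $V$. The triple just constructed has the stated properties. The last one holds because $\mathfrak k_+$ acts faithfully on $T$.

Conversely, let $(\mathfrak g,\theta,D)$ be given, with $\theta$-eigenspaces $\mathfrak g_\pm$. Put $V=\mathfrak g_-$, $T=V\cap\operatorname{im}D$ and $N=V\cap\ker D$. For $u,v\in T$, the equations $D[u,v]=0=D[Du,v]$ give $[Du,v]=[Dv,u]$ and $[u,v]=[Du,Dv]$. Hence
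$$N=[DT,T],\qquad\mathfrak g_+=DT\oplus[DT,DT].$$

Define a representation $\phi$ of $\mathfrak g_+$ on $\hat V$ by $\phi(X)e=-DX$ and $\phi(X)v=[X,v]$. An element of its kernel lies in $\ker D$ and commutes with $T$ and $DT$. It is therefore central, hence zero.

The operators $X_u=\phi(Du)$ have the form (4), and $E=0$ because $[[DT,DT],DT]\subset DT$. Transporting the bracket of $\mathfrak g$ by $\phi\oplus\mathrm{id}$ gives (iii). By Theorem A and uniqueness of the bracket, we obtain a bijection with the full simply connected spaces of Jordan type.

To pass to injective spaces, put $D_x=D+\operatorname{ad}x$ for $x\in V$. For $X\in\mathfrak k$ we have $[\operatorname{ad}X,D_x]=\operatorname{ad}(X(e+x))$. Hence $kD_xk^{-1}=D_{k\cdot x}$ for the natural action of $K$ on $\mathfrak g$. Since $s=1+2D^2$ on $V$, we get
$$ds_p=(1+2D_{f(p)}^2)|_V.\tag{12}$$
So $s_p$ depends only on $f(p)$, and the orbit $f(M)$ is itself an injective extrinsic symmetric space. Passing to the image and passing to the universal cover are mutually inverse operations. This proves part 2.

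### Part 3

Invariance of the form implies that $T\perp N$, that all $R(x,y)$ are skew, and that
$$\langle\alpha(u,v),\eta\rangle=-\langle v,B_\eta u\rangle.\tag{13}$$
So each $B_\eta$ is self-adjoint. If the form is non-degenerate on $T$, Lemma 2 gives Jordan type.

In the Jordan case, the requirements on the extension force $\mathfrak h\perp\mathfrak m$ and
$$\langle u+iu',v+iv'\rangle=\langle u,v\rangle+\langle u',v'\rangle,\qquad\langle[z,w],[t,t']\rangle=\langle[[z,w],t],t'\rangle$$
for $z,w,t,t'\in\mathfrak m$. Take these formulas as the definition.

The algebra $\mathfrak h$ acts skewly on $\mathfrak m$. So the last expression is skew in each pair and satisfies the Bianchi identity. It is therefore symmetric under exchange of the pairs. This shows that the form on $\mathfrak h$ is well defined and symmetric. Invariance and compatibility with $\theta$ and $D$ follow from the definition.

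By (13), the extension agrees with the given form on $N$. Finally, $\langle h,R(u,v)\rangle=\langle hu,v\rangle$ for $h\in\mathfrak k_+$. So non-degeneracy on $T$ implies non-degeneracy on $\mathfrak k\oplus T$. ∎

## 4. Proof of Theorem C

We do not assume Jordan type, so $\mathfrak g$ need not exist. We use a substitute for its Killing form.

### Step 1. A trace formula

For affine vector fields $X,Y$ that normalise $\mathfrak k$, put
$$b(X,Y)=\tfrac12\big(\operatorname{tr}_{\hat V}XY+\operatorname{tr}_{\mathfrak k}\operatorname{ad}X\operatorname{ad}Y\big).$$

**Lemma 3.** *If $Y$ is an odd affine vector field normalising $\mathfrak k$, then $b(Y,X_a)=\beta(Ye,a)$.*

*Proof.* On $T$, the operator $X_a^2$ is $q:u\mapsto S(a,u)a$. On $\mathfrak k_-\cong T$, the operator $(\operatorname{ad}X_a)^2$ is $S(a,a)-q$. The square of an odd operator has equal traces on the two graded pieces. Hence $b(X_a,X_a)=\beta(a,a)$, and polarisation settles the case $Y\in\mathfrak k_-$.

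Subtracting $X_{Ye}$, we may now assume $Ye=0$. Since $[Y,X_u]\in\mathfrak k_+$, we have $Yu=[Y,X_u]e=0$ for all $u\in T$. Since $[Y,\mathfrak k_+]$ lies in $\mathfrak k_-$ and kills $e$, it is zero.

Let $t$ be the trace of $u\mapsto Y\alpha(a,u)$ on $T$. Then $\operatorname{tr}_{\hat V}YX_a=t$. On the other hand $[X_a,[Y,X_u]]e=-Y\alpha(a,u)$, so $\operatorname{tr}_{\mathfrak k}\operatorname{ad}X_a\operatorname{ad}Y=-t$. The two terms cancel. ∎

We next use the device from the proof of Cartan's criterion. For $a\in T$, let $Y_a$ act as $\bar\lambda$ on the generalised $\lambda$-eigenspace of $X_a$ in $\hat V_{\mathbb C}$. This operator is real and odd, and its image lies in $V$.

Moreover, $\operatorname{ad}Y_a$ acts as $\bar\mu$ on the generalised $\mu$-eigenspace of $\operatorname{ad}X_a$. So it is a polynomial in $\operatorname{ad}X_a$, and $Y_a$ normalises $\mathfrak k$. By Lemma 3,
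$$2\beta(Y_ae,a)=\sum|\lambda|^2+\sum|\mu|^2,$$
where the sums run over the eigenvalues of $X_a$ on $\hat V$ and on $\mathfrak k$. Therefore
$$\beta(Y_ae,a)=0\ \Longrightarrow\ X_a\text{ is nilpotent}.\tag{14}$$

### Step 2. The semisimple quotient

We use the following observation.

$(*)$ *If the odd elements of a graded solvable ideal of $\mathfrak k$ are nilpotent operators, then all its elements are.*

Indeed, its even elements lie in $[\mathfrak k,\mathfrak k]\cap\operatorname{rad}\mathfrak k$, which acts nilpotently in every finite-dimensional representation [Bou, I, §5.3]. Now apply Lie's theorem.

Let $\mathfrak n$ be the radical of $b$ on $\mathfrak k$. It is a graded ideal, and it is solvable by Cartan's criterion. For $h\in\mathfrak k_+$ we have $b(h,[X_u,X_v])=\beta(hu,v)$, so
$$\mathfrak n=\{h\in\mathfrak k_+:hT\subset I\}\oplus\{X_a:a\in I\}.\tag{15}$$
By (14) and $(*)$, $\mathfrak n$ consists of nilpotent operators.

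Taking traces in (2) and (3) shows that $R(x,y)$ is $\beta$-skew and $S(x,y)$ is $\beta$-self-adjoint. Hence $S(T,T)I\subset I$. Since $\mathfrak n$ is an ideal, (15) gives $R(I,T)T\subset I$. Then (1) gives $S(I,T)T\subset I$.

Thus $T_0=T/I$ carries an induced almost Jordan structure $S_0$. It is Jordan by Lemma 2, applied to the form induced by $\beta$.

Let $V_0=T_0\oplus N_0$, $\mathfrak k_0$, $\mathfrak g_0$, $\beta_0$, $\mathfrak n_0$ and the orbit $M_0\subset V_0$ be the objects attached to $(T_0,S_0,\ker S_0)$. Here $N_0\subset\operatorname{End}T_0$. Define $\pi:\hat V\to\hat V_0$ by $\pi e=e$ and $\pi u=u+I$, with $\pi\eta$ the operator induced by $B_\eta$. Then $\pi$ is surjective and $\pi X_u=X_{\pi u}\pi$. By (15), the induced surjection $\mathfrak k\to\mathfrak k_0$ has kernel $\mathfrak n$.

*We claim that $\beta_0$ is non-degenerate.* Let $\mathfrak n'\supset\mathfrak n$ be the preimage of $\mathfrak n_0$. It is a graded solvable ideal. If $X_a\in\mathfrak n'$, then $X_{\pi a}$ is nilpotent, so $\pi$ kills the generalised eigenspaces of $X_a$ with $\lambda\neq0$. Hence $Y_ae\in I$, and $X_a$ is nilpotent by (14).

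By $(*)$, $\mathfrak n'$ is an ideal of nilpotent operators. By Engel's theorem it acts trivially on the composition factors of $\hat V$ and $\mathfrak k$. So it lies in the radical of $b$. Thus $\mathfrak n_0=0$, which proves the claim.

Now consider any space of Jordan type, and let $\kappa$ be the Killing form of $\mathfrak g$. The summands $\mathfrak k_+,\mathfrak k_-,T,N$ are mutually orthogonal, since they are the joint eigenspaces of the commuting involutive automorphisms $\theta$ and $1+2D^2$. We have $\kappa=2b$ on $\mathfrak k$. By invariance,
$$\kappa(u,v)=\kappa(Du,Dv)=2\beta(u,v),\qquad\kappa(\eta,\alpha(u,v))=-2\beta(B_\eta u,v).$$
Hence
$$\operatorname{rad}\kappa=\mathfrak n\oplus\ker\pi.\tag{16}$$
Applied to $(T_0,S_0,\ker S_0)$, this shows that $\mathfrak g_0$ is semisimple.

*The orbit $M_0$ is closed.* Write $D=\operatorname{ad}\xi$ on $\mathfrak g_0$. Then $\xi\in V_0$, and $M_0+\xi$ is the adjoint orbit of $\xi$ under the group of $\mathfrak k_0$. It lies in the closed invariant set
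$$C=\{x\in V_0:(\operatorname{ad}x)^3=-\operatorname{ad}x\}.$$
For $x\in C$ we have $V_0=[\mathfrak k_0,x]\oplus\mathfrak z$, where $\mathfrak z$ is the centraliser of $x$ in $V_0$. So every point near $x$ is conjugate to $x+z$ with $z\in\mathfrak z$ small.

If $x+z\in C$, then $\operatorname{ad}z$ is semisimple with eigenvalues in $i\mathbb Z$. For small $z$ this forces $z=0$. All orbits in $C$ are therefore open in $C$, hence closed.

### Step 3. The unipotent orbit is a graph

Let $U=\exp\mathfrak n$. This is a normal unipotent subgroup of $K$, and it acts trivially on $V_0$.

**Lemma 4.** *The map $\psi(a)=\exp(X_a)\cdot0$ is a diffeomorphism of $I$ onto $U\cdot0$. This orbit is the graph of a polynomial map $I\to N$.*

*Proof.* The following argument works both in $U$ and in $U_{\mathbb C}$.

For $g\in U$, the logarithm of $gsg^{-1}s$ is odd. So $gsg^{-1}s=\exp2X_a$ for a unique $a\in I$. Then $\exp(-X_a)g$ commutes with $s$, so it lies in $\exp\mathfrak n_+$. Thus every $g\in U$ is uniquely of the form $\exp(X_a)h$ with $a\in I$ and $h\in\exp\mathfrak n_+$. In particular, $U\cdot0=\psi(I)$.

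The $T$-component of $\psi$ is the polynomial map
$$\tau(a)=\sinh(X_a)e=\Big(\sum_{j\ge0}\frac{X_a^{2j}}{(2j+1)!}\Big)a .$$
It takes values in $I$ because $\pi\psi=0$. The operator in parentheses is unipotent, so $\tau(a)=0$ only for $a=0$.

Suppose $\tau(a)=\tau(a')$. Write $\exp(-X_a)\exp X_{a'}=\exp(2X_c)h$ as above, and put $m=\exp X_a\exp X_c$. Then
$$w:=\psi(a')-\psi(a)=2m\,\tau(c).$$
The vector $w$ has no $T$-component, so $sw=w$. The displayed formula also gives $msm^{-1}w=-w$. Since $msm^{-1}s$ is unipotent, $w=0$. Hence $c=0$, and uniqueness of the factorisation gives $a=a'$.

So $\tau$ is an injective polynomial self-map of $I_{\mathbb C}$. Every injective polynomial map $\mathbb C^d\to\mathbb C^d$ is bijective with polynomial inverse [R]. Since $\tau$ is real, so is its inverse. The lemma follows. ∎

### Step 4. Algebraicity and closedness

Let $G$ be the Zariski closure of $K$ in $GL(\hat V_{\mathbb C})$. It is connected, is defined over $\mathbb R$, and normalises $\mathfrak k_{\mathbb C}$. By Chevalley's theorem, $[G,G]$ has Lie algebra $[\mathfrak k_{\mathbb C},\mathfrak k_{\mathbb C}]$ [Bor, §7].

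The algebraic homomorphism $G\to G/[G,G]$, $g\mapsto g\,(sgs)$, kills the generators $\exp X_u$ of $K$. So it is trivial. Hence the even part of $\operatorname{Lie}G$ lies in $\mathfrak k_{\mathbb C}$ and kills $e$. The odd part maps $e$ into $T_{\mathbb C}$. Therefore $(\operatorname{Lie}G)e=\mathfrak k_{\mathbb C}e$.

The orbit $\mathbf M=G\cdot0$ is a smooth, connected, locally closed subvariety defined over $\mathbb R$. Since $G$ normalises $\mathfrak k_{\mathbb C}$, that algebra spans every tangent space of $\mathbf M$. So all $K$-orbits in $\mathbf M(\mathbb R)$ are open, and $f(M)=K\cdot0$ is a connected component of $\mathbf M(\mathbb R)$.

In particular, $f(M)$ is embedded and semialgebraic, and the same holds for $M_0$. The map $M\to f(M)$ is an equivariant local diffeomorphism of homogeneous spaces, hence a covering.

The equivariant map $\pi:f(M)\to M_0$ is a fibre bundle. Its fibre $F=f(M)\cap\ker\pi$ has dimension $\dim I$. Each $U$-orbit in $F$ is a $K$-translate of $U\cdot0$. By Lemma 4, it is closed in $V$ and has dimension $\dim I$. These orbits are therefore the components of $F$. There are finitely many, because $F$ is semialgebraic. This proves part 2 and shows that $F$ is closed.

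Let $x_j\in f(M)$ converge to $x\in V$. Then $\pi x\in M_0$, since $M_0$ is closed. A local section of $K\to M_0$ gives $k_j\to k$ in $K$ with $k_j^{-1}\cdot x_j\in F$. Hence $x\in k\cdot F$, so $f(M)$ is closed.

Finally, apply this closedness result to the complexifications of $\alpha$ and $B$, regarded as real data in Lemma 1. The corresponding orbit is $\mathbf M$. So $\mathbf M$ is closed in the classical topology. Being constructible, it is Zariski closed. This proves part 1.

If $\beta=0$, then $K=U$. By Lemma 4, $f(M)$ is a polynomial graph over $T$. It is simply connected, so the covering $f$ is injective. Conversely, if $K$ is unipotent then $b=0$ on $\mathfrak k$, so $\beta=0$. This proves part 4.

### Step 5. The Jordan case

By (10), the surjection $\mathfrak g\to\mathfrak g_0$ is a homomorphism. Its kernel is the solvable ideal (16), which is therefore the solvable radical of $\mathfrak g$.

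The automorphisms $\theta$ and $\exp tD$ generate a compact group. By Mostow's theorem [M], a compact group of automorphisms preserves some Levi subalgebra. Choose such a subalgebra $\mathfrak k'\oplus V'$, with $\mathfrak k'\subset\mathfrak k$ and $V'\subset V$. Let $K'\subset K$ be the connected subgroup with Lie algebra $\mathfrak k'$. Then $K=K'U$.

Since $X(e+x)=[X,x]-DX$, the affine action of $K'$ preserves $V'$. The map $\pi:V'\to V_0$ is an equivariant isomorphism. So $0\in V$ and $0\in V_0$ have the same stabiliser $Q$ in $K'$, and
$$f(M)\cap V'=K'\cdot0\cong K'/Q\cong M_0 .$$
It follows that $F=QU\cdot0=U\cdot0$.

By (12), $Q$ commutes with $s$. Hence $Q$ preserves $\mathfrak n_-$, acts linearly on $I$, and satisfies $q\cdot\psi(a)=\psi(qa)$. By Lemma 4,
$$K'\times_QI\longrightarrow f(M),\qquad[k,a]\longmapsto k\cdot\psi(a),$$
is a diffeomorphism over $M_0$. This proves part 3. ∎

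**Proof of Corollary D.** Pass to the affine span of $M$. The space is of Jordan type by Theorem B(3). With $n=\dim M$,
$$\beta(u,v)=-\operatorname{tr}A_{\alpha(u,v)}=-n\langle A_hu,v\rangle .$$
Now apply Theorem C. ∎

## 5. Symplectic spaces and sharpness

**Proof of Corollary E.** Pass to the affine span of $f(M)$. Invariance of $\Omega$ gives
$$\Omega(v,B_\eta u)=-\Omega(\alpha(u,v),\eta).\tag{17}$$
The right side is symmetric in $u,v$. So $B_\eta\in\mathfrak{sp}(T)$ is trace-free, and $\beta=0$.

By Theorem C(4), $f$ is an embedding onto a polynomial graph and $K$ is unipotent. Since $f$ is injective, $K$ is isomorphic to the transvection group of $M$. Up to sign, $\operatorname{Ric}(u,v)$ is the trace on $\mathfrak k_-$ of the nilpotent operator $\operatorname{ad}X_v\operatorname{ad}X_u$, so it vanishes. The last assertion is Example 1 below. ∎

The symplectic examples rest on the following criterion.

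**Lemma 5.** *Let $V=T\oplus N$ be an orthogonal sum of symplectic spaces. Let $\alpha$ be symmetric and define $B$ by (17). Suppose that*
$$\alpha(a',a^3)=\alpha\big(a,\ 3S(a,a)a'-2S(a,a')a\big)\qquad(a,a'\in T).\tag{18}$$
*Then $E=0$, so the construction of Section 2 gives an extrinsic symplectic immersion.*

*Proof.* The expression $E(x,y,a)b$ is skew in $x,y$ and symmetric in $a,b$. Its cyclic sum over $x,y,a$ vanishes by the Jacobi identity and (1).

Equation (18) says that $E(a,y,a)a=0$. Linearising in $a$ gives $E(x,y,a)a=-2E(a,y,x)a$. Hence $E(y,a,x)a$ and $E(a,x,y)a$ both equal $\frac12E(x,y,a)a$. The cyclic identity now gives $E(x,y,a)a=0$.

By polarisation, $E(x,y,a)$ vanishes on $T$. It is an odd element of $\mathfrak{sp}(V)$, so it is zero. ∎

**Example 1 (unbounded nilpotency class).** Let $P$ have basis $u_1,\dots,u_{2k}$. Give $W=\Lambda P\oplus(\Lambda P)^*$ and $P\oplus P^*$ their standard symplectic forms. Split $W=W_{\rm ev}\oplus W_{\rm odd}$ by parity of the exterior degree.

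For $u\in P$, let $c_u\in\mathfrak{sp}(W)$ be exterior multiplication by $u$ on $\Lambda P$ and its negative transpose on the dual. Then $c_u^2=0$, so the $c_u$ anticommute. Put
$$T=P\oplus P^*\oplus W_{\rm ev},\qquad N=W_{\rm odd},\qquad\alpha(u+\lambda+w,\ u'+\lambda'+w')=c_uw'+c_{u'}w .$$
By (17), $B_\eta(u+\lambda+w)\equiv c_u\eta$ modulo $P^*$. Also $\alpha(P^*,T)=0$.

For $a=u+\lambda+w$ and $a'=u'+\lambda'+w'$, the three terms of (18) are multiples of
$$c_{u'}c_u^2w,\qquad c_uc_{u'}c_uw,\qquad c_u^2\,\alpha(a,a').$$
All three vanish, so Lemma 5 applies.

Moreover, $R(u,u')P^*=0$ and $R(u,u')w\equiv2c_uc_{u'}w$ modulo $P^*$. For $1\in\Lambda^0P$ this gives
$$R(u_1,u_2)\cdots R(u_{2k-1},u_{2k})\,1\equiv2^k\,u_1\wedge\dots\wedge u_{2k}\neq0 .$$
So the transvection group has nilpotency class at least $2k+1$.

**Example 2 (a symplectic space not of Jordan type).** Let $V=\mathbb R^{10}$ have symplectic basis $e_1,\dots,e_5,e_1^*,\dots,e_5^*$, with $\Omega(e_i^*,e_j)=\delta_{ij}$. Let $T$ be spanned by the vectors of odd index and $N$ by those of even index. For $a=\sum(x_ie_i+y_ie_i^*)\in T$, put
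$$\alpha(a,a)=x_1^2e_2+2x_1x_3e_4-2(x_1y_3+x_3y_5)e_2^*+4x_1y_5e_4^* .$$
Equation (17) gives
$$\begin{aligned}B_{e_2}a&=x_1e_3+x_3e_5-y_3e_1^*-y_5e_3^*,&B_{e_2^*}a&=-x_1e_1^*,\\ B_{e_4}a&=-2x_1e_5+2y_5e_1^*,&B_{e_4^*}a&=-x_3e_1^*-x_1e_3^*.\end{aligned}$$
Write $x=x_1$ and $y=y_5$, and use primes for the coordinates of $a'$. The vectors $e_5$ and $e_1^*$ are annihilated by $\alpha$. Modulo these vectors,
$$S(a,a)a'\equiv x^2x'e_3-(x^2y'+4xyx')e_3^*,\qquad S(a,a')a\equiv x^2x'e_3-(2x^2y'+3xyx')e_3^* .$$
Both sides of (18) therefore equal $x^3x'e_4+(5x^2yx'-x^3y')e_2^*$. We obtain a full six-dimensional extrinsic symplectic symmetric space.

Here $e_1^3=e_3$ and $R(e_1,e_3)e_1=-3e_5\neq0$. By Theorem B, this space has no Ferus–Kath Lie algebra.

**Example 3 (a surface with a degenerate metric).** Let $K$ be the group of real affine maps of $\mathbb C^2$ of the form
$$(z,w)\mapsto\big(u^2z,\ u(w+cz-\bar c)\big),\qquad|u|=1,\ c\in\mathbb C,$$
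and let $s$ be complex conjugation. The orbit of $o=(1,1)$ is the full surface
$$M=\{(u^2,\ u(1+it)):|u|=1,\ t\in\mathbb R\}.$$
The stabiliser of $o$ is given by $u=1$, $c\in\mathbb R$. This is the identity component of the centraliser of $s$ in $K$.

The odd fields $X=(2iz,iw)$ and $Y=(0,i(z+1))$ have commutator $[X,Y]=(0,z-1)$. Their values at $o$ span the $(-1)$-eigenspace of $s$. So $M$ is extrinsic symmetric. Its reflections preserve the semidefinite form $|dz|^2$, whose radical on $T_oM$ is one-dimensional.

For $a=(2i,i)$ we have $X_a=X$ and $a^3=(-8i,-i)$. Hence
$$X_{a^3}=-4X+\tfrac32Y,\qquad R(a,a^3)=\tfrac32[X,Y]\neq0 .$$
So Kath's Lie algebra can fail to exist as soon as the induced metric has corank one.

In this example $\mathfrak n$ is spanned by $Y$ and $[X,Y]$, the map $\pi$ is the projection to $z$, and $M_0$ is a circle. The fibre over $z=1$ consists of the two lines $w=\pm(1+it)$. So the Jordan hypothesis in Theorem C(3) cannot be dropped either.
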